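# Metric Temporal Logic over finite words: a proof by cutting and pasting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ouaknine and Worrell proved that satisfiability and model checking for Metric Temporal Logic (MTL) over finite timed words are decidable but not primitive recursive, and that Safety MTL can be model checked over infinite words. We give a shorter and more elementary proof of all these statements. For satisfiability, we show that a long model can be shortened by deleting a factor and re-timing what follows. This uses only the semantics of the logic and the lemmas of Higman and König. Both model-checking problems then reduce to satisfiability. The lower bound is proved directly, by reading Ackermann's equations as rewriting rules.

## 1. Introduction

We prove the following theorem, in the dense-time, event-based semantics of [15].

**Theorem** (Ouaknine and Worrell [15]).

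1. Satisfiability of MTL over finite timed words is decidable.
2. It is decidable whether all finite words accepted by a given timed automaton satisfy a given MTL formula.
3. It is decidable whether all infinite words accepted by a given timed automaton satisfy a given Safety MTL formula.
4. Problems 1 and 2 are not decidable in primitive recursive time.

### Previous proofs

The proof in [15] translates formulas into one-clock alternating timed automata and proves these closed under complement. It then discretises their configurations using regions, time successors and a bisimulation lemma. Finally it shows that the result is a well-structured transition system and applies a general reachability theorem. For model checking, the construction is repeated on a product with a timed automaton. The lower bound rests on Schnoebelen's theorem on lossy channel systems [16].

Lasota and Walukiewicz [14] independently proved the emptiness result for one-clock alternating automata, by a similar method. That result can also be transferred from alternating register automata [8, 9], or proved with zones [4]. These routes still pass through alternating automata and a well-quasi-ordered transition system. The recent obligation method of Bouyer, Srivathsan and Vishwanath [5] avoids the translation to automata, but its decision procedure is for the fragment MITL, which forbids singleton intervals.

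### What is new

The statement is known; the contribution is the proof.

* **Satisfiability (Section 3).** We work on a single model. The key observation is that a prefix sees the rest of the word only through a finite colouring of its own timestamps modulo 1. This gives a computable bound on the length of a shortest model. No automaton, negation normal form, region, bisimulation or transition system is needed. I have not found this argument in the literature.
* **Model checking (Sections 4 and 5).** Each problem becomes one instance of finite-word satisfiability, so there is no product construction and no second termination argument.
* **Lower bound (Section 6).** Two reversible rewriting rules and a weight function replace both the channel machines and the appeal to [16].

We use the following classical facts: the lemmas of Higman and König, the decidability of linear inequalities over the reals, and the basic properties of Ackermann's function. For part 3 only, we also use the Alur–Dill analysis of timed Büchi automata, as [15] does.

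Several ideas are borrowed. Applying Higman's lemma to data sorted by fractional part comes from [1, 14, 15]. Our re-timing maps are the timed automorphisms of [7]; see also [9]. Describing runs by formulas is standard [10, 19]. Section 5 adapts the informative prefixes of [13]. Section 6 follows the plan of computing a large number and then uncomputing it to detect errors [6, 16, 17, 18], and it copies letters across one time unit as in [15].

## 2. Definitions

A *timed word* over a finite alphabet is a nonempty sequence $w=(a_1,t_1)(a_2,t_2)\cdots$ of letters with real timestamps $0\le t_1\le t_2\le\cdots$. If it is infinite, we require $t_i\to\infty$.

MTL formulas [12] are built from letters and $\mathrm{true}$ using Boolean connectives, $\bigcirc_I$ and $\mathsf U_I$. Here $I\subseteq[0,\infty)$ is an interval with endpoints in $\mathbb N\cup\{\infty\}$, omitted when $I=[0,\infty)$. At position $p$ of $w$:

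* $a$ holds iff $a_p=a$.
* $\bigcirc_I\alpha$ holds iff position $p+1$ exists, $t_{p+1}-t_p\in I$, and $\alpha$ holds at $p+1$.
* $\alpha\,\mathsf U_I\,\beta$ holds iff there is $r\ge p$ such that $t_r-t_p\in I$, $\beta$ holds at $r$, and $\alpha$ holds at all positions in $[p,r)$.

We write $w\models\varphi$, and call $w$ a *model* of $\varphi$, if $\varphi$ holds at position 1. Put $\Diamond_I\alpha=\mathrm{true}\,\mathsf U_I\,\alpha$, $\Box\alpha=\neg\Diamond\neg\alpha$ and $\mathrm{end}=\neg{\bigcirc}\,\mathrm{true}$.

The *strict until* $\alpha\,\mathsf U^+_I\,\beta$ is defined like $\alpha\,\mathsf U_I\,\beta$, but with $r>p$ and with $\alpha$ required only on $(p,r)$. It expresses both other operators:

* $\bigcirc_I\alpha$ is equivalent to $\mathrm{false}\,\mathsf U^+_I\,\alpha$.
* $\alpha\,\mathsf U_I\,\beta$ is equivalent to $\alpha\wedge(\alpha\,\mathsf U^+_I\,\beta)$ if $0\notin I$, and to $\beta\vee(\alpha\wedge(\alpha\,\mathsf U^+_I\,\beta))$ if $0\in I$.

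We prove part 1 for formulas that may also use $\mathsf U^+$.

For untimed words, $V\sqsubseteq W$ means that $V$ is obtained from $W$ by deleting zero or more letters.

**Higman's lemma** [11]. Every infinite sequence $W_1,W_2,\dots$ of finite words over a finite alphabet has indices $i<j$ with $W_i\sqsubseteq W_j$.

## 3. Satisfiability

Fix a formula $\varphi$, written with $\mathsf U^+$ as its only temporal operator. Let $\Psi$ be the set of its subformulas of the form $\alpha\,\mathsf U^+_I\,\beta$. Let $K\in\mathbb N$ exceed every finite interval endpoint in $\varphi$.

In this section all words are finite, and suffixes may be empty. We also allow negative timestamps. This is harmless, since truth depends only on differences of timestamps.

### Colours

Let $v$ be a possibly empty timed word, and let $t$ be a real number that is at most every timestamp of $v$. The *colour* of $t$ with respect to $v$ is

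$$\mathrm{col}(t,v)=\{(\psi,k)\in\Psi\times\mathbb N \;:\; (a,t-k)\,v\models\psi\}.$$

It records which until-subformulas would hold at an extra event placed in front of $v$ at time $t$, or $t-1$, or $t-2$, and so on. The letter $a$ is irrelevant because the until is strict.

For $k\ge K$, the distance from $t-k$ to any event of $v$ exceeds all finite endpoints. So $(\psi,k)$ belongs to the colour iff $(\psi,K)$ does. Hence there are at most
$$C=2^{|\Psi|(K+1)}$$
colours.

For a nonempty timed word $u$ with last timestamp $\tau$, let $X(u)$ be the set of reals in $(\tau-1,\tau]$ that are congruent modulo 1 to a timestamp of $u$. This set contains $\tau$ and has at most $|u|$ elements.

**Lemma 1 (exchange).** Let $uv$ and $uv'$ be timed words with $u$ nonempty. If $\mathrm{col}(s,v)=\mathrm{col}(s,v')$ for all $s\in X(u)$, then $uv\models\varphi$ iff $uv'\models\varphi$.

*Proof.* We show by induction that each subformula of $\varphi$ has the same truth value in both words at each position $p$ of $u$. Letters and Boolean connectives are immediate.

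Let $\psi=\alpha\,\mathsf U^+_I\,\beta$, and write $t_p=s-k$ with $s\in X(u)$ and $k\in\mathbb N$. Truth at a position of $v$ depends only on $v$. So $\psi$ holds at $p$ in $uv$ iff

* it has a witness $r$ inside $u$, or
* $\alpha$ holds at all positions of $u$ after $p$, and $(\psi,k)\in\mathrm{col}(s,v)$.

By the induction hypothesis and the assumption on colours, neither condition changes when $v$ is replaced by $v'$. ∎

### Re-timing

A *warp* is an increasing bijection $h:\mathbb R\to\mathbb R$ with $h(t+1)=h(t)+1$ for all $t$. It acts on timed words through their timestamps.

**Lemma 2.**

(a) For every warp $h$ we have $\mathrm{col}(h(t),h(v))=\mathrm{col}(t,v)$.

(b) If $s_1<\dots<s_r<s_1+1$ and $s'_1<\dots<s'_r<s'_1+1$, then some warp maps each $s'_l$ to $s_l$.

*Proof.* (a) For an integer $k$, we have $t'<t+k$ iff $h(t')<h(t)+k$, and likewise for equality. So $h$ preserves the truth value of every condition $t'-t\in I$, and therefore of every formula. Also $h(t-k)=h(t)-k$.

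(b) Send each $s'_l$ to $s_l$, and $s'_1+1$ to $s_1+1$. Interpolate linearly, and extend by $h(t+1)=h(t)+1$. ∎

### Shortening a model

Let $w=(a_1,t_1)\cdots(a_n,t_n)$ be a model of $\varphi$. For $1\le i\le n$, write $w=u_iv_i$ with $|u_i|=i$. Let $W_i$ be the word that lists the colours $\mathrm{col}(s,v_i)$ for $s\in X(u_i)$, in increasing order of $s$. Then $|W_i|\le i$.

**Lemma 3 (cut).** If $i<j$ and $W_i\sqsubseteq W_j$, then $\varphi$ has a model of length $n-(j-i)$.

*Proof.* Let $s_1<\dots<s_r=t_i$ be the elements of $X(u_i)$. Since $W_i\sqsubseteq W_j$, there are $s'_1<\dots<s'_r$ in $X(u_j)$ with $\mathrm{col}(s'_l,v_j)=\mathrm{col}(s_l,v_i)$ for all $l$. By Lemma 2(b), take a warp $h$ with $h(s'_l)=s_l$ for all $l$.

The timestamps of $v_j$ are at least $t_j\ge s'_r$, so those of $h(v_j)$ are at least $s_r=t_i$. Thus $u_i\,h(v_j)$ is a timed word, of length $n-(j-i)$. By Lemma 2(a),
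$$\mathrm{col}(s_l,h(v_j))=\mathrm{col}(s'_l,v_j)=\mathrm{col}(s_l,v_i)\qquad\text{for all } l.$$
By Lemma 1, $u_i\,h(v_j)\models\varphi$. ∎

**Proof of part 1.** Call a sequence $W_1,\dots,W_n$ of words over $C$ letters *bad* if $|W_i|\le i$ for all $i$, and there are no $i<j$ with $W_i\sqsubseteq W_j$.

The bad sequences form a finitely branching tree under extension. It has no infinite branch by Higman's lemma, so it is finite by König's lemma. We can therefore compute the greatest length $N$ of a bad sequence, by building the tree level by level.

By Lemma 3, a shortest model of $\varphi$ gives a bad sequence. So **if $\varphi$ has a model, it has one of length at most $N$.**

Now try every $n\le N$ and every choice of letters $a_1,\dots,a_n$. Unfolding the semantics turns $w\models\varphi$ into a Boolean combination of conditions $t_r-t_p\in I$. Whether this has a solution with $0\le t_1\le\dots\le t_n$ is decidable, for instance by Fourier–Motzkin elimination. ∎

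## 4. Model checking over finite words

A *timed automaton* $\mathcal B$ [3] has finitely many locations, clocks and edges, an initial location $q_0$, and a set $F$ of accepting locations. An edge has a source, a target, a letter, a set of clocks to reset, and a guard. The guard is a conjunction of conditions $x\bowtie c$, where $x$ is a clock, $c\in\mathbb N$ and ${\bowtie}\in\{<,\le,\ge,>\}$.

A *run* on $(a_1,t_1)(a_2,t_2)\cdots$ is a path $e_1e_2\cdots$ from $q_0$ such that $e_i$ has letter $a_i$ and its guard holds at time $t_i$. The value of a clock at that moment is the time since its last earlier reset, or since time 0 if there was none. A finite run accepts if it ends in $F$. An infinite run accepts if it visits $F$ infinitely often.

We write a finite run as the timed word $(\triangleright,0)(e_1,t_1)\cdots(e_n,t_n)$, whose letters are the edges and a start symbol $\triangleright$. Let $\mathrm{from}(q)$ be the disjunction of the edges with source $q$. Let $R_x$ be the disjunction of $\triangleright$ and the edges that reset $x$. Define $\mathrm{Run}$ as the conjunction of:

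* $\triangleright\wedge\bigcirc\mathrm{from}(q_0)$;
* $\Box\big(e\to(\mathrm{end}\vee\bigcirc\mathrm{from}(q))\big)$, for each edge $e$ with target $q$;
* $\Box\neg\big(R_x\wedge((\neg R_x)\,\mathsf U^+_J\,e)\big)$, for each edge $e$ and each condition $x\bowtie c$ in its guard, where $J$ is the interval of values violating the condition. This conjunct is omitted if $J$ is empty.

The first two items say that the word is $\triangleright$ followed by a nonempty path from $q_0$. The third says that, whenever $e$ is taken, the time since the last earlier reset of $x$ is not in $J$. So the finite models of $\mathrm{Run}$, translated to start at time 0, are exactly the finite runs.

Let $\mathrm{at}(q)$ be the disjunction of the formulas $\Diamond(e\wedge\mathrm{end})$ over the edges $e$ with target $q$. Let $\widehat\varphi$ be $\varphi$ with each letter replaced by the disjunction of the edges carrying that letter. A run satisfies $\bigcirc\widehat\varphi$ iff the word it reads satisfies $\varphi$.

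**Proof of part 2.** $\mathcal B$ accepts a finite word violating $\varphi$ iff

$$\mathrm{Run}\;\wedge\;\Big(\bigvee_{q\in F}\mathrm{at}(q)\Big)\;\wedge\;\bigcirc\neg\widehat\varphi \tag{1}$$

has a finite model. Apply part 1. ∎

## 5. Safety MTL over infinite words

Define the dual operators $\widetilde\bigcirc_I\alpha=\neg{\bigcirc_I}\neg\alpha$ and $\alpha\,\widetilde{\mathsf U}_I\,\beta=\neg(\neg\alpha\,\mathsf U_I\,\neg\beta)$. Thus $\alpha\,\widetilde{\mathsf U}_I\,\beta$ holds at $p$ iff, for every $r\ge p$ with $t_r-t_p\in I$, either $\beta$ holds at $r$ or $\alpha$ holds somewhere in $[p,r)$.

Using the duals, $\vee$ and $\mathrm{false}$, we can push all negations down to letters. An MTL formula $\varphi$ is in *Safety MTL* if every $\mathsf U_I$ in this normal form has $I$ bounded. Let $\theta$ be the normal form of $\neg\varphi$. Then every $\widetilde{\mathsf U}_I$ in $\theta$ has $I$ bounded.

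We strengthen $\theta$ to a formula $\theta^*$ in which no dual operator can hold merely because the word has ended. The map $*$ fixes constants, letters and negated letters. It commutes with $\wedge$, $\vee$, $\bigcirc_I$ and $\mathsf U_I$. On the duals,

$$(\widetilde\bigcirc_I\alpha)^*=(\widetilde\bigcirc_I\alpha^*)\wedge\neg\mathrm{end},\qquad
(\alpha\,\widetilde{\mathsf U}_I\,\beta)^*=(\alpha^*\,\widetilde{\mathsf U}_I\,\beta^*)\wedge\Diamond_{(b,\infty)}\mathrm{true},$$

where $b$ is the right endpoint of $I$.

**Lemma 4.** Let $w$ be an infinite timed word, $w_n$ its prefix of length $n$, and $p$ a position.

(a) If $\theta^*$ holds at $p$ in $w_n$ for some $n\ge p$, then $\theta$ holds at $p$ in $w$.

(b) If $\theta$ holds at $p$ in $w$, then $\theta^*$ holds at $p$ in $w_n$ for all sufficiently large $n$.

*Proof.* We use induction on $\theta$. The base cases are clear, and every connective is monotone in its arguments.

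(a) The cases $\wedge$ and $\vee$ are immediate. For $\bigcirc_I$ and $\mathsf U_I$, a witness in $w_n$ is a witness in $w$, by induction. For the two duals, the added conjunct ensures that $w_n$ contains every position of $w$ that the operator inspects. The induction hypothesis applies at those positions.

(b) In each case, $\theta$ holds at $p$ because its immediate subformulas hold at finitely many particular positions. For $\widetilde{\mathsf U}_I$, this uses that $I$ is bounded and $t_i\to\infty$. By induction, the starred subformulas hold at those positions in all sufficiently long prefixes. The added conjuncts also hold at $p$ in all sufficiently long prefixes. ∎

A *state* of $\mathcal B$ is a location together with a value for each clock. It is *live* if some infinite accepting run with divergent time starts from it. We use the following standard consequence of the region construction, which concerns timed automata alone.

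**Fact** ([3, Section 4]; see also [2]). For each location, the clock valuations that give a live state form a computable finite union of clock regions. In particular, they are defined by a computable Boolean combination of conditions $x\bowtie c$ and $x-y\bowtie c$ with $c\in\mathbb Z$.

Such conditions on the final state of a finite run can be written in MTL. The formula $\ell_x=R_x\wedge\neg{\bigcirc}\Diamond R_x$ marks the last reset of $x$. At the end of the run:

* $x\in I$ iff the run satisfies $\Diamond(\ell_x\wedge\Diamond_I\,\mathrm{end})$;
* for $0\notin I$, we have $x-y\in I$ iff the run satisfies $\Diamond(\ell_x\wedge\Diamond_I\,\ell_y)$.

Every condition $x-y\bowtie c$ has the form $x-y\in I$ or $y-x\in I$ with $0\notin I$, or is the negation of such a condition. Using also the formulas $\mathrm{at}(q)$, we can therefore compute a formula $\mathrm{Live}$ saying that a finite run ends in a live state.

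**Proof of part 3.** We claim that $\mathcal B$ accepts an infinite word violating $\varphi$ iff
$$\mathrm{Run}\wedge\mathrm{Live}\wedge\bigcirc\widehat{\theta^*}$$
has a finite model.

Given such a word, Lemma 4(b) shows that a sufficiently long prefix of its accepting run is a model. Conversely, a model is a finite run that extends to an infinite accepting run. By Lemma 4(a), the word read by that run satisfies $\theta$, so it violates $\varphi$. Now apply part 1. ∎

## 6. The lower bound

Ackermann's functions are defined by
$$A_0(n)=n+1,\qquad A_{k+1}(n+1)=A_k(A_{k+1}(n)),\qquad A_{k+1}(0)=A_k(1).$$
We use three textbook properties. Each $A_k$ is strictly increasing. We always have $A_k(n)>n$. The function $m\mapsto A_m(m)$ eventually exceeds every primitive recursive function.

### A rewriting system

Let $M$ be a deterministic Turing machine with one tape, infinite to the right, and with blank symbol $d_0$. It starts in state $q_0$ on the first cell. We say that it *accepts* if it reaches state $q_f$ on the first cell of an all-blank tape.

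Let $x$ be an input of length $m$. Let $\Gamma$ consist of the states of $M$, its tape symbols, and new letters $d_1,\dots,d_m$. Configurations are written as words, with the state just before the scanned symbol. We rewrite words over $\Gamma$ by the following rules, where $0\le k<m$.

* **(T)** For each instruction "in state $q$ reading $a$, write $b$ and enter state $p$", take $qa\to bp$ if it moves right. If it moves left, take $cqa\to pcb$ for every tape symbol $c$.
* **(A1)** $d_{k+1}d_0\leftrightarrow d_kd_{k+1}$.
* **(A2)** $d_{k+1}\leftrightarrow d_kd_0$, applicable only at the right end of the word.

Put
$$y_{\rm init}=q_0\,x\,d_m d_0^m,\qquad y_{\rm fin}=q_f\,d_0^m\,d_m d_0^m .$$

Define the *weight* of a word by $\|\varepsilon\|=0$, $\|d_ky\|=A_k(\|y\|)$, and $\|ay\|=\|y\|+1$ for every other letter $a$. Both $y_{\rm init}$ and $y_{\rm fin}$ have weight $1+m+A_m(m)$.

**Lemma 5.**

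(a) Rewriting preserves weight. Deleting a letter strictly decreases it.

(b) If $y_{\rm init}\to^*y_{\rm fin}$, then $M$ accepts $x$.

(c) If $M$ accepts $x$ in fewer than $A_m(m)$ steps, then $y_{\rm init}\to^*y_{\rm fin}$.

*Proof.* (a) Rules (A1) and (A2) are the two recursion equations for $A_{k+1}$. Rules (T) preserve length and involve only letters that add 1, the blank $d_0$ included.

Every letter acts on weights as a strictly increasing function $f$ with $f(n)>n$. So deleting a letter lowers the weight of the suffix that began with it, and the letters to its left preserve this strict inequality.

(b) Read every $d_k$ as a blank, and pad the word with infinitely many blanks. Then (A1) and (A2) do not change the configuration, while (T) performs a step of $M$. The words $y_{\rm init}$ and $y_{\rm fin}$ represent the initial and accepting configurations.

(c) At the right end of a word, (A1) and (A2) rewrite $d_kd_0^n$ to $d_0^{A_k(n)}$. This is trivial for $k=0$. The other cases follow by induction on $(k,n)$ from
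$$d_{k+1}\to d_kd_0\qquad\text{and}\qquad d_{k+1}d_0^{n+1}\to d_kd_{k+1}d_0^n\to^* d_kd_0^{A_{k+1}(n)}.$$
Therefore
$$y_{\rm init}\;\to^*\;q_0\,x\,d_0^{A_m(m)}\;\to^*\;q_f\,d_0^m\,d_0^{A_m(m)}\;\to^*\;y_{\rm fin}.$$
The middle part is the computation of $M$, which has enough room. The last part undoes the expansion made in the first. ∎

### Derivations as timed words

MTL can force letters to be copied one time unit later. The copy may acquire extra letters, but the weight will rule this out.

**Lemma 6.** From $M$ and $x$ one can construct, in primitive recursive time, a timed automaton $\mathcal B$ without clocks and an MTL formula $\chi$, such that $\mathcal B$ accepts a finite model of $\chi$ iff $y_{\rm init}\to^*y_{\rm fin}$.

*Proof.* The alphabet consists of $\Gamma$, a barred copy $\bar\Gamma$, and a separator $\#$. A *row* is a word $z$ over $\Gamma\cup\bar\Gamma$. Let $\mathrm{in}(z)$ be its sequence of unbarred letters. Let $\mathrm{out}(z)$ be its sequence of barred letters, with the bars removed.

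Put $E=\{a\bar a:a\in\Gamma\}^*$. Let $Z$ be the union of the languages $E\,l\,\bar r\,E$ for the rules $l\to r$ in (T) and (A1), and the languages $E\,l\,\bar r$ for the rules $l\to r$ in (A2). Both directions of (A1) and (A2) are included. Then $y\to y'$ iff some $z\in Z$ has $\mathrm{in}(z)=y$ and $\mathrm{out}(z)=y'$.

Let $\mathcal B$ be a finite automaton for the regular language
$$\#\;\bar y_{\rm init}\;\#\;(Z\,\#)^*\;y_{\rm fin}\;\# .$$
Its words have the form $\#z_0\#z_1\#\cdots\#z_{n+1}\#$, with $z_0=\bar y_{\rm init}$, $z_{n+1}=y_{\rm fin}$ and $z_1,\dots,z_n\in Z$.

Let $\chi$ be the conjunction of:

* $\Box\neg{\bigcirc_{[0,0]}}\mathrm{true}$, so that timestamps strictly increase;
* $\Box\big((\#\wedge\neg\mathrm{end})\to(\Diamond_{[1,1]}\#\wedge\neg\Diamond_{(0,1)}\#)\big)$, so that consecutive separators are exactly one unit apart;
* $\Box(\bar a\to\Diamond_{[1,1]}a)$, for each $a\in\Gamma$.

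Suppose $y_{\rm init}\to^*y_{\rm fin}$. Choose rows as above with $\mathrm{out}(z_i)=\mathrm{in}(z_{i+1})$ for $0\le i\le n$. Put the separators at times $0,1,\dots,n+2$, and give $z_0$ any strictly increasing times in $(0,1)$. Having timed $z_i$, put the unbarred letters of $z_{i+1}$ exactly one unit after the corresponding barred letters of $z_i$. Since time is dense, the barred letters of $z_{i+1}$ fit in order into the gaps inside $(i+1,i+2)$. The resulting word is accepted by $\mathcal B$ and satisfies $\chi$.

Conversely, take a model of $\chi$ accepted by $\mathcal B$. Shifting by one time unit maps the barred letters of $z_i$, injectively and in order, to matching unbarred letters of $z_{i+1}$. So $\mathrm{out}(z_i)\sqsubseteq\mathrm{in}(z_{i+1})$. By Lemma 5(a),
$$\|y_{\rm init}\|=\|\mathrm{out}(z_0)\|\le\|\mathrm{in}(z_1)\|=\|\mathrm{out}(z_1)\|\le\dots\le\|\mathrm{in}(z_{n+1})\|=\|y_{\rm fin}\|.$$
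The two ends are equal, so every inequality is an equality. By Lemma 5(a) again, $\mathrm{out}(z_i)=\mathrm{in}(z_{i+1})$ for all $i$. Hence $y_{\rm init}\to^*y_{\rm fin}$. ∎

**Proof of part 4.** By Lemma 6, the question whether $y_{\rm init}\to^*y_{\rm fin}$ reduces to model checking $\mathcal B$ against $\neg\chi$. By formula (1), it also reduces to satisfiability. Since $\mathcal B$ has no clocks, that formula contains no $\mathsf U^+$ and lies in the original syntax of MTL.

Suppose that either problem were decidable in primitive recursive time. Then so would be the question whether $y_{\rm init}\to^*y_{\rm fin}$ for a given pair $(M,x)$.

Fix a standard coding of machines that allows padding, so that each machine has arbitrarily long codes. Build a machine $D$ which, given a code $x$ of a machine $M$, accepts iff $y_{\rm init}\to^*y_{\rm fin}$ *fails* for $(M,x)$. Its running time is bounded by a primitive recursive function of $|x|$.

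Take a code $x$ of $D$, of length $m$ so large that $D$ halts on $x$ in fewer than $A_m(m)$ steps. By Lemma 5(b) and (c), $D$ accepts $x$ iff $y_{\rm init}\to^*y_{\rm fin}$ *holds* for $(D,x)$. This contradicts the definition of $D$. ∎

This completes the proof of the Theorem.

## 7. Remarks

**Alternating automata.** We did not need one-clock alternating automata, but Section 3 also decides their finite-word emptiness and inclusion problems [15, Theorem 4.17]. Given such an automaton $\mathcal A$, we look for an accepting run of $\mathcal B$, written as in Section 4, whose word $\mathcal A$ rejects. For emptiness, take $\mathcal B$ universal and ask that $\mathcal A$ accept.

Choose $K$ above the constants of $\mathcal A$ as well. Add to $\mathrm{col}(t,v)$ the pairs $(q,k)$ such that $\mathcal A$ accepts the word read along $v$ from location $q$, with its clock last reset at time $t-k$. There are still finitely many colours, and warps preserve them.

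Lemma 1 still holds. Indeed, unfolding the transitions of $\mathcal A$ along $u$ expresses acceptance of $uv$ as a Boolean combination, depending only on $u$, of statements $(q,k)\in\mathrm{col}(s,v)$ with $s\in X(u)$. Lemma 3 and the final search are unchanged.

**Scope.** The algorithm of Section 3 was chosen for its short proof and is not meant to be practical. Section 6 proves the lower bound stated in [15]. We do not reprove the sharper hyper-Ackermannian bound that follows from the later work [6].
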